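# A short proof of the Noetherian case of Bayart's question

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tran, Nguyen, Nguyen, Vo and Nguyen proved that if $R$ is Noetherian and $R[[x]]$ is a unique factorization domain, then so is $R[[x,y]]$. We give a short proof showing directly that irreducible series are prime. One elementary lemma on power series replaces the reflexive modules, depth estimates and Ext computations of the original argument. For arbitrary $R$, the same proof reduces the question to an explicit family of local rings.

## 1. Introduction

All rings are commutative with identity, and UFD means unique factorization domain.

Samuel [9] and Buchsbaum [3] proved that $R[[x]]$ is a UFD when $R$ is a regular Noetherian UFD. Samuel also showed that this can fail without regularity. Bayart [2] asked in 1973 whether $R[[x,y]]$ must be a UFD whenever $R[[x]]$ is one. The Noetherian case was settled in 2026.

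**Theorem 1** (Tran–Nguyen–Nguyen–Vo–Nguyen [10]). *Let $R$ be a Noetherian ring. If $R[[x]]$ is a UFD, then $R[[x,y]]$ is a UFD.*

To my knowledge, the proof in [10] is the only one in the literature. Given a rank-one reflexive module $F$ over $B=R[[x,y]]$, it chooses a section $y=x^N$ avoiding certain associated primes of $\operatorname{Ext}^1_B(F^\vee,B)$. It controls the restriction of $F$ to this section by depth estimates, and then lifts freeness by an Ext-vanishing argument.

For general $R$ the question remains open. Assuming only that $R[[x]]$ is a UFD, Paran [8] proved that an irreducible element of $R[[x,y]]$ is prime if its constant term is associated to $p^m$, with $p$ prime and $m\le 3$. He also treated $m=4$ when $R\supseteq\mathbb Q$.

### What is new

The contribution of this note is the proof of Theorem 1 in Sections 2 and 3. Its main point is that an irreducible series stays irreducible in a suitable semilocal localization of $B$, where unique factorization is classical. The argument uses no reflexive modules, class groups, normality, Serre conditions, depth, associated primes, Ext or Tor.

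The only substantial theorem quoted is that regular local rings are UFDs. We apply it to the rings $B_{(x,y)}$ and $B_{(p,x,y)}$, exactly as [10] does. These rings are regular for every Noetherian UFD $R$, including Samuel's counterexample, so this input does not contain the difficulty.

The proof also gives a statement with no Noetherian hypothesis.

**Theorem 2.** *Let $R$ be any ring such that $R[[x]]$ is a UFD, and put $B=R[[x,y]]$. Then $B$ is a UFD if and only if the local rings $B_{(x,y)}$ and $B_{(p,x,y)}$, for all prime elements $p$ of $R$, are UFDs.*

### Sources of the ideas

The substitutions $y\mapsto x^N$ are those of [10]. Lemma 3 below is a symmetric relative of Paran's descent lemma [8, Lemma 2.3]. That lemma uses such substitutions and successive correction of coefficients to descend a factor with prime-power constant term from a complete discrete valuation ring. Behind Lemma 3 lies the familiar principle that $H^1(\mathcal O)$ governs deformations of a line bundle, as in Danilov's work [4], although no cohomology is needed here. The last step in Section 3 is Nagata's classical argument [7].

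### Standard facts and notation

We use three textbook facts.

**(F1)** If $R$ is Noetherian, then so is $R[[x]]$ [6, Theorem 3.3].

**(F2)** A regular local ring is a UFD ([1]; [6, Theorem 20.3]).

**(F3)** If a domain $D$ has only finitely many maximal ideals $\mathfrak m_1,\dots,\mathfrak m_k$, and each $D_{\mathfrak m_i}$ is a UFD, then $D$ is a UFD.

For completeness we recall why (F3) holds, with no Noetherian assumption. By localizing, one sees that every nonzero prime of $D$ contains a height-one prime $P$. Choose $d_i\in P$ generating $PD_{\mathfrak m_i}$, and choose $e_i\notin\mathfrak m_i$ lying in all the other maximal ideals. Then $\sum_i e_id_i$ generates $P$ at every maximal ideal, so it generates $P$. Thus every nonzero prime contains a prime element, and $D$ is a UFD [5, Theorem 5].

We write $f(0)$ for the constant term of a power series $f$. A series is a unit exactly when its constant term is a unit. The *initial term* of a nonzero series in $x,y$ is its nonzero term $rx^iy^j$ with $j$ least and, subject to that, with $i$ least. A domain is *atomic* if every nonzero nonunit is a product of irreducible elements. An atomic domain whose irreducible elements are prime is a UFD.

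## 2. A splitting lemma

**Lemma 3.** *Let $R_1,R_2$ be subrings of a field $K$, and let $g\in K[[x,y]]$. Suppose that*
$$g(x,x^N)\in R_1[[x]]^\times\cdot R_2[[x]]^\times\qquad\text{for every }N\ge1.$$
*Then $g\in R_1[[x,y]]^\times\cdot R_2[[x,y]]^\times$.*

*Proof.* Multiplying $g$ by a unit of $R_1[[x,y]]$ or of $R_2[[x,y]]$ affects neither the hypothesis nor the conclusion. Since $g(0)\in R_1^\times R_2^\times$, we may assume that $g(0)=1$.

Run through the nonconstant monomials $\mu$ in order of nondecreasing total degree. Whenever the current coefficient of $\mu$ in $g$ has the form $r_1+r_2$, with $r_1\in R_1$ and $r_2\in R_2$, multiply $g$ by
$$(1-r_1\mu)(1-r_2\mu).$$
This makes the coefficient of $\mu$ zero and changes no other coefficient of degree at most $\deg\mu$. The products of the first factors and of the second factors converge $(x,y)$-adically to units of $R_1[[x,y]]$ and $R_2[[x,y]]$, respectively. So we may assume that
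$$\text{no nonzero coefficient of } g-1 \text{ lies in the additive group } R_1+R_2. \tag{1}$$

We claim that now $g=1$. Otherwise, let $rx^iy^j$ be the initial term of $g-1$. Choose $N>i$ and put $m=i+Nj\ge1$. Every other monomial $x^{i'}y^{j'}$ occurring in $g-1$ has either $j'>j$, or $j'=j$ and $i'>i$. In both cases $i'+Nj'>m$, so
$$g(x,x^N)\equiv 1+rx^m \pmod{x^{m+1}}.$$

By hypothesis, $g(x,x^N)=v_1/v_2$ with $v_1\in R_1[[x]]^\times$ and $v_2\in R_2[[x]]^\times$. The constant $v_1(0)=v_2(0)$ is a unit of both $R_1$ and $R_2$, so after dividing by it we may assume that it equals $1$. Then
$$v_1-v_2=v_2\cdot\bigl(g(x,x^N)-1\bigr)\equiv rx^m\pmod{x^{m+1}}.$$
Hence $r\in R_1+R_2$, contradicting (1). $\square$

## 3. Proof of Theorem 1

Put $B=R[[x,y]]$.

### Step 1. The consequences of the Noetherian hypothesis

We need the following two properties.

**(P1)** *$R$ is a UFD, and $B$ is an atomic domain.*

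**(P2)** *The local rings $B_{(x,y)}$ and $B_{(p,x,y)}$, for $p$ a prime element of $R$, are UFDs.*

The subring $R$ of $R[[x]]$ is a domain. By (F1), both $R$ and $B$ are Noetherian domains, hence atomic. Taking constant terms shows that an irreducible element of $R$ is irreducible in $R[[x]]$. It is therefore prime in $R[[x]]$ and, by taking constant terms again, prime in $R$. This proves (P1).

In $B$ we have the chain of prime ideals
$$0\subsetneq(x)\subsetneq(x,y)\subsetneq(p,x,y).$$
Thus $(x,y)$ has two generators and height at least two, and $(p,x,y)$ has three generators and height at least three. The localizations at these primes are therefore regular, and (F2) gives (P2).

From now on we use only (P1), (P2) and the hypothesis that $R[[x]]$ is a UFD.

### Step 2. Localization

Let $f\in B$ be irreducible. By (P1), it suffices to show that $f$ is prime. Put $a=f(0)$, a nonunit of $R$, and define the multiplicative set
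$$
T=\begin{cases}
\{s\in B: s(0)\text{ is coprime to }a\} & \text{if } a\neq0,\\
\{s\in B: s(0)\neq0\} & \text{if } a=0.
\end{cases}
$$
Here *coprime* means having no common prime factor in $R$.

If $a\ne0$, then $T$ is the complement of the union of the finitely many prime ideals $(p,x,y)$ with $p\mid a$. If $a=0$, it is the complement of $(x,y)$. By prime avoidance, these primes give all the maximal ideals of $T^{-1}B$. So $T^{-1}B$ is a UFD by (P2) and (F3), and $f$ is a nonzero nonunit in it.

It suffices to prove the following for all $s\in T$ and $g,h\in B$:

**(A)** If $sf=gh$, then $g\in T$ or $h\in T$.

**(B)** If $sg=fh$, then $f$ divides $g$ in $B$.

Indeed, after clearing denominators, (A) shows that $f$ is irreducible in $T^{-1}B$, hence prime there. By (B) we have $fB=B\cap fT^{-1}B$, so $fB$ is a prime ideal.

### Step 3. The case $a\neq0$

Fix $s\in T$ and put $c=s(0)$, which is nonzero and coprime to $a$. Let $K$ be the fraction field of $R$, and consider the subrings
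$$B_1=R[1/a][[x,y]],\qquad B_2=R[1/c][[x,y]]$$
of $K[[x,y]]$. Since $R$ is a UFD, $R[1/a]\cap R[1/c]=R$. Therefore
$$B_1\cap B_2=B,\qquad f\in B_1^\times,\qquad s\in B_2^\times .$$

If $sg=fh$, then $g/f=h/s\in B_1\cap B_2=B$. This proves (B).

Now suppose that $sf=gh$. For each $N\geq 1$, the series $g(x,x^N)$ divides the nonzero product $f(x,x^N)\,s(x,x^N)$ in $R[[x]]$. **Because $R[[x]]$ is a UFD**, $g(x,x^N)$ is the product of a divisor of $f(x,x^N)$ and a divisor of $s(x,x^N)$. The constant terms of these two divisors divide $a$ and $c$, respectively. So the first is a unit of $R[1/a][[x]]$ and the second is a unit of $R[1/c][[x]]$. Lemma 3 gives
$$g=g_1g_2,\qquad g_1\in B_1^\times,\quad g_2\in B_2^\times.$$

In each of the identities
$$g_1=\frac{g}{g_2},\qquad\qquad \frac{f}{g_1}=\frac{g_2h}{s},$$
the left side lies in $B_1$ and the right side lies in $B_2$. Thus $g_1$ and $f/g_1$ both lie in $B$. Their product $f$ is irreducible, so one of them is a unit of $B$.

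The corresponding identity then shows that $g$ or $h$ is a unit of $B_2$. The constant term of that series divides a power of $c$ in $R$, so it is coprime to $a$. Hence $g\in T$ or $h\in T$, which proves (A).

We have shown that every irreducible element of $B$ with nonzero constant term is prime.

### Step 4. The case $a=0$

Fix $s\in T$. Its irreducible factors have nonzero constant terms. By Step 3, $s$ is therefore a unit times a product of prime elements lying in $T$.

If $sf=gh$, cancel these primes one at a time, each against $g$ or against $h$. We obtain $g=s_1g'$, $h=s_2h'$ and $f=g'h'$, with $s_1,s_2\in T$ and $g',h'\in B$. One of $g',h'$ is a unit, which proves (A).

None of these primes divides $f$, because $f$ is irreducible and $f(0)=0$. So if $sg=fh$, they all cancel against $h$. Thus $s\mid h$ and $g=f\cdot(h/s)$, which proves (B).

Every irreducible element of $B$ is therefore prime, and $B$ is a UFD. $\blacksquare$

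## 4. Proof of Theorem 2

We first check that (P1) holds for any ring $R$ such that $R[[x]]$ is a UFD. As before, $R$ and $B$ are domains.

Suppose that $0\neq r\in R$ is a product of $n$ nonunits of $R$. These remain nonunits in $R[[x]]$, so $n$ is at most the number of prime factors of $r$ in $R[[x]]$, counted with multiplicity. Hence $R$ is atomic. Its irreducible elements are prime as in Step 1, so $R$ is a UFD.

For $0\ne f\in B$ with initial term $rx^iy^j$, put
$$\lambda(f)=i+j+\Omega(r),$$
where $\Omega(r)$ is the number of prime factors of $r$ in $R$, counted with multiplicity. Initial terms multiply, so $\lambda(fg)=\lambda(f)+\lambda(g)$. Moreover, $\lambda(f)=0$ exactly when $f$ is a unit. Induction on $\lambda$ shows that $B$ is atomic, which proves (P1).

The local condition in Theorem 2 is (P2). If it holds, Steps 2–4 apply verbatim and show that $B$ is a UFD. Conversely, the localizations of a UFD at prime ideals are UFDs. $\blacksquare$

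Theorem 2 does not settle Bayart's question for non-Noetherian rings. It shows that what remains is exactly to decide whether (P2) always holds when $R[[x]]$ is a UFD.
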